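\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[left=3.2cm,top=2.7cm,right=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{conj*}{Conjecture}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\begin{document}

\title{Hyperplane arrangements of Terao type}
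\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Terao's conjecture, in every dimension, for the complex hyperplane arrangements in which no line of the intersection lattice carries more than four points. This covers all arrangements whose matroid is ternary. In the plane, we show that a single line with at most four points prevents freeness from changing in a family with constant lattice.
\end{abstract}

\maketitle

\section*{Introduction}

A finite set $Z$ of points of the dual space $\p_n$ defines an arrangement of hyperplanes $H_z=\{f_z=0\}$ in $\p^n$. The polynomial vector fields tangent to all these hyperplanes form a graded module $D(Z)$. When this module is free, $Z$ is called \emph{free}, and the degrees of a basis are its \emph{exponents}. A general reference is \cite{OT}.

The Torelli problem asks how much of $Z$ is remembered by a logarithmic sheaf. It was posed for generic arrangements by Dolgachev and Kapranov \cite{DK}, and was solved for Dolgachev's sheaf of an arbitrary arrangement by Faenzi, Matei and Vall\`es \cite{FMV}. Free arrangements lie at the other extreme. For them $D(Z)$ remembers only the exponents, and by Terao's factorization theorem \cite{Terao} these depend only on the intersection lattice. The central question of the subject is whether the lattice also decides when this happens.

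\begin{conj*}[Terao, see {\cite[Conjecture 4.138]{OT}}]
Let $Z$ and $Z'$ be arrangements over the same field, with isomorphic intersection lattices. If $Z$ is free, then so is $Z'$.
\end{conj*}

In the plane, the conjecture is known for at most $14$ lines over any field \cite{BK}, and for at most $20$ lines over $\C$ \cite{AS}. Other plane cases were obtained in \cite{Abe} and, with the construction of \cite{FMV}, in \cite{FV}. Yuzvinsky \cite{Yuz} proved that freeness is an open condition among the realizations of a lattice. It is not known to be a closed one, and the generic splitting type does jump in families with constant lattice \cite{AAS}.

In higher dimension it is natural to sort lattices by the finite fields over which they can be realized. If the lattice is \emph{binary}, i.e.\ realizable over $\F_2$, it has at most one realization over any field, so the conjecture holds for a trivial reason; see \cite{Z90,LW} for freeness in this setting. The next case is that of \emph{ternary} lattices, those realizable over $\F_3$. These can have moduli, and they include Ziegler's example \cite{Z90}, whose freeness depends on the characteristic. For lattices realizable over $\F_{11}$, Tsujie \cite{Tsujie} has recently shown that the conjecture is false over $\F_{121}$.

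\vspace{0.2cm}

Here we settle the ternary case in characteristic zero. To state the result, assume that $Z$ spans $\p_n$. Consider the lines and the points of $\p^n$ which are intersections of some of the $H_z$. We call \emph{width} of $Z$ the largest number of such points lying on one such line. Ternary lattices have width at most $4$.

\begin{main}\label{main}
Let $\kk$ be a field of characteristic $0$, or of characteristic $p\not\equiv 1 \pmod 3$. Let $Z$ and $Z'$ be arrangements in $\p^n$ over $\kk$, with isomorphic intersection lattices of width at most $4$.

Then $Z$ is free if and only if $Z'$ is free.
\end{main}

There is no restriction on $n$, and no computer calculation is used. The proof rests on a local description of the first-order deformations of a free arrangement (Theorem \ref{local}), which holds for any width and any field. After a reduction step, we use it to show that the codimension two subspaces where the arrangement moves all lie in one hyperplane $H_e$. Multiplying the deformation by $f_e$ then gives a quadratic vector field. This field forces some restriction of the arrangement to be binary, hence rigid, and Yoshinaga's criterion concludes.

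In the plane we can weaken the hypothesis from all lines to one line, at the price of working in families. If \emph{some} line carries at most four points, we prove that freeness is closed as well as open, for any number of lines (Theorem \ref{families}). This argument is of a different kind and ends with Thurston's rigidity argument for rational maps.

We do not settle Terao's conjecture over $\C$ in general. Example \ref{five} shows where the method stops, at width $5$.

\subsection{Structure of the paper}
Section \ref{sec-def} deals with first-order deformations. Theorem \ref{main} is proved in Section \ref{sec-main}. Section \ref{sec-fam} treats families of line arrangements and closes with some examples.

\subsection{Notations}
Freeness is not affected by field extensions, so we take $\kk$ algebraically closed. We write $V$ for the space of linear forms on $\p^n$ and $S$ for its symmetric algebra. The module $\Der$ of derivations of $S$ is graded by the degree of the coefficients, and $\theta_E$ is the Euler derivation. For $F\subset Z$ we set:
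\[
D(F)=\{\theta\in\Der \mid \theta(f_z)\in (f_z) \text{ for all } z\in F\}.
\]

We denote by $\langle F\rangle\subset V$ the span of the $f_z$ with $z\in F$, and by $\rk F$ its dimension. The set $F$ is a \emph{flat} if it contains every $z\in Z$ with $f_z\in\langle F\rangle$, and it is \emph{proper} if $F\ne Z$. Flats of rank $2$ and $3$ are called \emph{secants} and \emph{planes}. A secant with four points is a \emph{$4$-secant}. Two flats $F,G$ are \emph{skew} if $\langle F\rangle\cap\langle G\rangle=0$. Flats of a free arrangement are free \cite[Theorem 4.37]{OT}, and so is any arrangement of rank at most $2$.

For a flat $C$, we let $Z^C$ be the image of $Z\setminus C$ under the projection from $C$. It defines the restriction of the arrangement to $\bigcap_{z\in C}H_z$. Thus the width of $Z$ is the largest cardinality of a projection of rank $2$, and it does not increase on passing to flats or projections.

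Realizations of a lattice are labelled, and two of them are \emph{equivalent} if they differ by a projectivity. We use the matroid terminology of \cite{Oxley}. Width at most $w$ means that the matroid has no minor $U_{2,w+1}$.

\section{The deformation module of a hyperplane arrangement}\label{sec-def}

\begin{dfn}
We define a graded module $R(Z)$ by the exact sequence:
\begin{equation}\label{R}
0\to D(Z)\to \Der \to \bigoplus_{z\in Z} S/(f_z)\to R(Z)\to 0,
\end{equation}
where the middle map sends $\theta$ to $(\theta(f_z))_z$. For a flat $F$, dropping the components outside $F$ gives a map $R(Z)\to R(F)$, written $g\mapsto g_{|F}$.
\end{dfn}

The next statement is a variant of Terao's observation that the Jacobian ring of a free arrangement is Cohen--Macaulay.

\begin{prop}\label{unmixed}
Let $Z$ be free. Then every associated prime of $R(Z)$ is generated by $\langle L\rangle$ for some secant $L$. In particular, an element $g\in R(Z)$ is zero as soon as $g_{|L}=0$ for all secants $L$.
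\end{prop}

\begin{proof}
By \eqref{R}, the module $R(Z)$ has projective dimension at most $2$. So an associated prime $\mathfrak p$ has height at most $2$. The set $L=\{z\mid f_z\in\mathfrak p\}$ is then a flat of rank at most $2$, and $R(Z)_{\mathfrak p}=R(L)_{\mathfrak p}$. Since $R(L)=0$ when $\rk L\le 1$, the flat $L$ is a secant, and $\mathfrak p$ is generated by $\langle L\rangle$. An element vanishing at all associated primes is zero.
\end{proof}

\begin{dfn}
Let $\eps^2=0$. A \emph{deformation} of $Z$ is a tuple $\beta=(\beta_z)_z$ of linear forms such that, for every flat $F$, the forms $f_z+\eps\beta_z$ with $z\in F$ span a free $\kk[\eps]$-module of rank $\rk F$. Equivalently:
\begin{equation}\label{relations}
\sum_{z\in F}c_zf_z=0 \quad\Longrightarrow\quad \sum_{z\in F}c_z\beta_z\in\langle F\rangle .
\end{equation}
It is \emph{trivial} if its class in $R(Z)_1$ is zero, that is, if it comes from a linear change of coordinates and a rescaling of the $f_z$. The classes of deformations form a subspace $\Def(Z)\subset R(Z)_1$.
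\end{dfn}

By \eqref{relations}, a deformation of a flat $F$ can be changed by a trivial one so that all $\beta_z$ lie in $\langle F\rangle$. Hence $\Def(F)$ is the same whether it is computed in $V$ or in $\langle F\rangle$.

A deformation of $Z$ induces a deformation of each projection $Z^C$. If $Z^C$ consists of four collinear points, we obtain a cross-ratio in $\kk[\eps]$. We say that it \emph{moves} if its coefficient of $\eps$ is not zero. A trivial deformation moves no cross-ratio.

\begin{eg}\label{secant}
If a secant $L$ has at most three points, then $\Def(L)=0$. Now let $L$ be a $4$-secant, with forms $x,\ y,\ y-x,\ y-tx$. Up to a trivial deformation we have $\beta=(0,0,0,cx)$, and $c\neq0$ if and only if the cross-ratio of $L$ moves. So $\Def(L)\cong\kk$.

The derivation $y(y-x)\partial_y$ is tangent to the first three hyperplanes, and sends $y-tx$ to $t(t-1)x^2$ modulo $y-tx$. Therefore:
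\begin{equation}\label{kill}
h\beta=0 \text{ in } R(L),\qquad\text{for all } h\in\langle L\rangle \text{ and } \beta\in\Def(L).
\end{equation}
\end{eg}

\begin{main}\label{local}
Let $Z$ be a free arrangement. Then restriction to the secants gives an injective map:
\[
\Def(Z)\to\bigoplus_L\Def(L).
\]
A tuple $(\gamma_L)$ lies in its image if and only if, for every plane $P$, the tuple $(\gamma_L)_{L\subset P}$ comes from $\Def(P)$.
\end{main}

\begin{proof}
Injectivity follows from Proposition \ref{unmixed}, and the condition on planes is clearly necessary. We prove that it is sufficient by induction on the rank. There is nothing to show in rank at most $3$, so assume that $Z$ spans $\p_n$ with $n\ge3$.

By induction, each proper flat $F$ has a unique $\beta^F\in\Def(F)$ restricting to the given $\gamma_L$. By uniqueness, $\beta^F_{|G}=\beta^G$ for $G\subset F$. For $p\in\p^n$, let $F_p$ be the proper flat $\{z\mid p\in H_z\}$. Over the open set $U_F=\{p\mid F_p\subset F\}$, the modules $R(Z)$ and $R(F)$ define the same sheaf. Hence the $\beta^F$ glue to a global section of $\widetilde{R(Z)}(1)$.

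The module $R(Z)$ has depth at least $n-1\geq2$, so this section comes from an element $\beta\in R(Z)_1$. For a proper flat $F$, the element $\beta_{|F}-\beta^F$ vanishes on $U_F$. This open set contains all associated points of $R(F)$, by Proposition \ref{unmixed}. So $\beta_{|F}=\beta^F$. In particular $\beta$ satisfies \eqref{relations} for all proper flats. For $F=Z$ the condition is empty, so $\beta\in\Def(Z)$.
\end{proof}

\section{Free arrangements of width four}\label{sec-main}

We will prove Theorem \ref{main} by induction on the rank $r$. In this section arrangements span $V$, so $r=n+1$.

\subsection{Reduction to round arrangements}

\begin{dfn}
An arrangement is \emph{round} if it is not the union of two proper flats.
\end{dfn}

This notion is standard in matroid theory. Projections of a round arrangement are round. In the next lemma, equality \eqref{sum} for a free arrangement is due to Liang and Wang \cite[Section 4]{LW}. What we add is its transfer to the other realizations.

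\begin{lem}\label{nonround}
Let $Z'$ have the same lattice as a free arrangement $Z$, and assume that all proper flats of $Z'$ are free. Let $Z'=F_1'\cup F_2'$ be a union of two flats, and set $F_0'=F_1'\cap F_2'$. Then:
\begin{equation}\label{sum}
D(F_1')+D(F_2')=D(F_0').
\end{equation}
If $F_1'$ and $F_2'$ are proper, then $Z'$ is free.
\end{lem}

\begin{proof}
We use induction on $r$. Equality \eqref{sum} is obvious if one of the two flats is $Z'$, so let both be proper. If $r\le2$, then $Z'$ consists of two points and everything is clear. Let $r\ge3$, and consider the exact sequence:
\begin{equation}\label{MV}
0\to D(Z')\to D(F_1')\oplus D(F_2')\to D(F_0')\to N'\to0 .
\end{equation}
At a prime other than the irrelevant ideal, only the points of some proper flat $G$ play a role. The induction hypothesis applies to $G=(G\cap F_1')\cup(G\cap F_2')$. Hence $N'$ has finite length.

The same holds for the corresponding flats $F_i$ and module $N$ of $Z$. But $N$ has projective dimension at most $2<r$, so $N=0$. This gives an isomorphism of graded modules $D(F_1)\oplus D(F_2)\cong D(F_0)\oplus D(Z)$. The flats $F_i$ and $F_i'$ are free with the same lattice, so they have the same exponents.

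Now $(\theta_E,\theta_E)$ generates a direct summand of $D(F_1')\oplus D(F_2')$, which maps to zero in \eqref{MV}. Dividing by it, we present $N'$ as the cokernel of a map:
\[
D(F_0')\oplus B\to D(F_0'),\qquad B=D(Z)/S\theta_E ,
\]
where $B$ is free of rank $r-1$. Cancel isomorphic summands until all entries of the matrix have positive degree. The presentation takes the form $A\oplus B\to A$, with $A$ graded free, say of rank $c$.

Suppose that $c>0$. A basis element of least degree of the summand $A$ of the source must then map to zero. So $N'$ is a non-zero module presented by a matrix of size $c\times(c+r-2)$. By Macaulay's bound on the height of an ideal of maximal minors, its support has codimension at most $r-1$. This contradicts finite length. Hence $N'=0$, the sequence \eqref{MV} splits, and $D(Z')$ is free.
\end{proof}

For round arrangements we will use the following known criterion. For $e\in Z$, give each point of $Z^e$ the multiplicity $m$ equal to its number of preimages in $Z\setminus\{e\}$. Ziegler's \emph{multirestriction} is the module $D(Z^e,m)$ of derivations $\theta$ on $H_e$ such that $f_y^{m(y)}$ divides $\theta(f_y)$ for all $y\in Z^e$.

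\begin{lem}\label{restriction}
Let $Z$ be free of rank $r\geq3$. Let $Z'$ have the same lattice, and assume that its proper flats are free. If $Z^e$ and $Z'^{\,e}$ are equivalent for some $e$, then $Z'$ is free.
\end{lem}

\begin{proof}
The multiplicities depend only on the lattice, so the two multirestrictions are isomorphic. They are free, since $Z$ is free \cite{Z89}. For $r\ge4$, an arrangement is free if its multirestriction and its proper flats are free \cite[Theorem 2.2]{Y04}. This is an application of Horrocks' splitting criterion, valid in any characteristic.

For $r=3$, let $e_1,e_2$ be the exponents of the multirestriction, and let $\chi_0$ be the reduced characteristic polynomial. By \cite{Y05}, again in any characteristic:
\begin{equation}\label{yoshinaga}
\chi_0(0)\ge e_1e_2,\quad\text{with equality if and only if the arrangement is free.}
\end{equation}
Both sides are the same for $Z$ and $Z'$.
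\end{proof}

\subsection{Round arrangements and their realizations}

\begin{lem}\label{skew}
Let $Z$ be round, and let $F,G$ be flats of the same rank $s$. Then there is a flat of rank $r-s$ which is skew to both.
\end{lem}

\begin{proof}
Take a maximal flat $C$ skew to $F$ and to $G$. By maximality, every $f_z$ lies in $\langle C\cup F\rangle$ or in $\langle C\cup G\rangle$. Both spaces have dimension $\rk C+s$, and one of them is $V$ because $Z$ is round.
\end{proof}

\begin{lem}\label{quadratic}
Let $Z$ be round, of rank $r\geq 2$ and width at least $4$. Then every $\theta\in D(Z)$ of degree $2$ is a multiple of $\theta_E$.
\end{lem}

\begin{proof}
For $r=2$, the determinant of $\theta$ and $\theta_E$ is a cubic divisible by four distinct linear forms, so it is zero.

Let $r\ge3$. Choose a flat $C$ of rank $r-2$ with $|Z^C|\ge4$, and a point $e\in C$. Then $Z^e$ is round and has width at least $4$. By induction, the restriction of $\theta$ to $H_e$ is a multiple of $\theta_E$. So $\theta=h\theta_E+f_e\eta$, with $h\in V$ and $\eta$ of degree $1$. Each $f_z$ with $z\neq e$ is an eigenvector of the endomorphism $\eta$ of $V$. These forms span $V$, since $Z$ is round.

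If $\eta$ had two distinct eigenvalues, we could split $Z\setminus\{e\}$ into non-empty sets $Z_1,Z_2$ with $\rk Z_1+\rk Z_2=r$ and $\rk Z_1\le r/2$. Then neither $Z_1\cup\{e\}$ nor $Z_2$ would span, contradicting roundness. So $\eta$ is a scalar multiple of $\theta_E$.
\end{proof}

We need the following results from matroid theory.

\begin{enumerate}[(M1)]
\item A lattice of width at most $3$ is binary (Tutte). Two realizations of a binary lattice over the same field are equivalent (Brylawski and Lucas). See \cite[Chapter 6]{Oxley}.
\item A $3$-connected matroid of rank and corank at least $3$ has a minor $U_{2,5}$ if and only if it has a minor $U_{3,5}$ \cite[Section 12.2]{Oxley}. A realizable $3$-connected matroid with neither minor is binary or ternary \cite{SW}.
\item A $3$-connected ternary matroid which is realizable over $\kk$ is of one of the following three types. This is due to Whittle \cite{W97,W99}; see also \cite{BL,BLZ}.
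\begin{enumerate}[a)]
\item All its realizations over $\kk$ are equivalent.
\item Up to equivalence, its realizations are obtained by evaluating one matrix over $\mathbb Z[t]$ at the roots of $t^2-t+1$.
\item It is near-regular and not binary. Up to equivalence, its realizations are obtained by evaluating one matrix over $\mathbb Z[t]$ at the points $t\in\kk\setminus\{0,1\}$, and every such $t$ gives a realization. The cross-ratio of any four collinear points in any projection is one of the six functions:
\[
t,\quad 1-t,\quad \frac1t,\quad \frac1{1-t},\quad \frac t{t-1},\quad \frac{t-1}t .
\]
\end{enumerate}
\end{enumerate}

\begin{lem}\label{types}
A round free arrangement of rank $r\ge3$ and width at most $4$ is binary, or it is ternary of type a), b) or c).
\end{lem}

\begin{proof}
In a $1$- or $2$-separation of a simple matroid neither side spans, so a round arrangement is $3$-connected. It has at least $2r-1$ points, since any $r-1$ points lie in a proper flat. Thus its corank is at least $3$, unless it consists of five points in a plane, no three of them collinear. That arrangement is not free. We conclude by (M2) and (M3).
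\end{proof}

\subsection{Four-secants and binary projections}

In the next two statements, $Z$ is a round free arrangement of rank $r\ge3$ and of type c). Differentiating with respect to $t$ gives a deformation $\beta$ of $Z$. The six functions above have nowhere vanishing derivative, so:
\begin{equation}\label{moves}
\text{$\beta$ moves the cross-ratio of any four collinear points in any projection of $Z$.}
\end{equation}
Such quadruples exist, as $Z$ is not binary. Hence $\beta\neq0$ in $\Def(Z)$.

\begin{lem}\label{concurrent}
The arrangement $Z$ has a $4$-secant, and some point of $Z$ lies on all its $4$-secants.
\end{lem}

\begin{proof}
By Theorem \ref{local}, $\beta_{|L}\ne0$ for some secant $L$. It must be a $4$-secant.

In a realization over $\F_3$, a $4$-secant is a whole line. Therefore it shares a point with every secant coplanar with it. This is a property of the lattice, so it holds in $Z$ and in its projections. Let $\Gamma$ be the graph whose vertices are the $4$-secants, two of them being adjacent if they are coplanar.

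\emph{Step 1: $\Gamma$ is connected.} Otherwise, let $\Gamma_0$ be a component, and pick $L\in\Gamma_0$ and $L'\notin\Gamma_0$. Consider the tuple which agrees with $\beta$ on the secants of $\Gamma_0$ and is zero on all other secants. The $4$-secants of a plane $P$ all lie in one component. So on $P$ this tuple comes either from $\beta_{|P}$ or from $0$. By Theorem \ref{local}, there is a deformation $\gamma$ of $Z$ which moves the cross-ratio of $L$ but not that of $L'$.

By Lemma \ref{skew}, choose a flat $C$ of rank $r-2$ skew to $L$ and to $L'$. The set $Z^C$ has at most four points, so both $L$ and $L'$ project bijectively onto it. Now deform by $\gamma$ and project from the deformed flat $C$. The three deformed quadruples $L$, $Z^C$, $L'$ are projectively equivalent over $\kk[\eps]$. So they have the same cross-ratio, a contradiction.

\emph{Step 2: no projection of $Z$ contains a triangle of $4$-secants.} Let $L,L',L''$ be three coplanar $4$-secants without a common point. Let $p,p'$ be the two points of $L'$ which are not vertices of the triangle. The perspectivities with centres $p$ and $p'$ both send the four points of $L$ to those of $L''$. They agree at the two vertices lying on $L$, and differ at the other two points. Hence some projectivity of $L$ fixes two of its points and exchanges the other two, so $L$ has cross-ratio $-1$. This argument applies for every value of $t$, which contradicts c).

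\emph{Step 3: any two $4$-secants meet.} Otherwise, by Step 1, there are skew $4$-secants $L,L''$ which both meet a third one $L'$, necessarily at distinct points. Apply Lemma \ref{skew} to the planes spanned by $L\cup L'$ and $L'\cup L''$. We get a projection of rank $3$ which is an isomorphism on the span of each of them. The images of $L,L',L''$ form a triangle, against Step 2.

So the $4$-secants meet pairwise, at points of $Z$, and no three of them form a triangle. Hence they have a common point.
\end{proof}

\begin{prop}\label{binary}
There is a point $e\in Z$ such that $Z^e$ is binary.
\end{prop}

\begin{proof}
Let $e$ lie on all $4$-secants, and assume that $Z^e$ is not binary. By Example \ref{secant} and \eqref{kill}, the element $f_e\beta$ restricts to zero on every secant. By Proposition \ref{unmixed} it is zero in $R(Z)$. In other words, there is a derivation $\theta$ of degree $2$ with:
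\[
\theta(f_z)\equiv f_e\beta_z \pmod{f_z},\qquad\text{for all } z\in Z.
\]
This derivation is tangent to $H_e$, and its restriction lies in $D(Z^e)$. Now $Z^e$ is round, and has width at least $4$ by (M1). So Lemma \ref{quadratic} gives $\theta=h\theta_E+f_e\eta$, with $\eta$ of degree $1$. It follows that $\eta(f_z)\equiv\beta_z$ modulo $f_z$ for all $z\ne e$. After subtracting a trivial deformation, we may thus assume:
\[
\beta_z=0\qquad\text{for all } z\ne e .
\]

By \eqref{relations}, the form $\beta_e$ lies in $\langle L\rangle$ for every $4$-secant $L$. If there were two $4$-secants, $\beta_e$ would be a multiple of $f_e$, and $\beta$ would be trivial. So there is only one, say $L$.

Choose two further points $e',e''$ of $L$. The points $e$ and $e''$ have the same image under projection from $e'$. So $Z^{e'}$ is a projection of $Z\setminus\{e\}$, and the same holds for the deformed arrangements. Hence $\beta$ moves no cross-ratio in any projection of $Z^{e'}$. By \eqref{moves}, $Z^{e'}$ has width at most $3$, so it is binary.
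\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $Z$ is free, of rank $r\ge3$. By induction on $r$, all proper flats of $Z'$ are free. If $Z$ is not round, we apply Lemma \ref{nonround}. Otherwise we go through the cases of Lemma \ref{types}.

If $Z$ is binary or of type a), then $Z'$ is equivalent to $Z$.

Suppose that $Z$ is of type b). In characteristic $3$, the polynomial $t^2-t+1$ has a single root. In the other characteristics that we allow, it is irreducible over the prime field. So $Z'$ is equivalent to the image of $Z$ under an automorphism of $\kk$, and it is free.

If $Z$ is of type c), Proposition \ref{binary} gives a point $e$ with $Z^e$ binary. By (M1), $Z^e$ and $Z'^{\,e}$ are equivalent, so $Z'$ is free by Lemma \ref{restriction}.
\end{proof}

\begin{corol}
Terao's conjecture holds over $\C$, in every dimension, for all arrangements whose lattice can be realized over $\F_3$.
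\end{corol}

\begin{rmk}
The assumption on the characteristic was used only for round flats of type b). In their absence, Theorem \ref{main} holds over every field.
\end{rmk}

\section{Families of line arrangements}\label{sec-fam}

We now take $\kk=\C$ and $n=2$, and we put a condition on one line only.

\begin{main}\label{families}
Consider the lattice of a complex line arrangement in which some line carries at most four intersection points. Then, in each connected component of its space of realizations, either all arrangements are free or none is.
\end{main}

Abe's inequality \cite{Abe} leaves one way for this to fail: the exponents of the multirestriction could jump from $(d,d)$ to $(d-1,d+1)$. Such jumps do occur for multiarrangements of four points \cite{Z89}. We show that they are always detected at first order, and that a jump coming from a family of bundles on $\p^2$ never is.

\subsection{Four points with multiplicities}

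Fix distinct $a_1,\dots,a_4\in\C$, and positive integers $m_i$ with sum $|m|$. In an affine coordinate $u$, a derivation of degree $\delta$ of this multiarrangement is a pair of polynomials $(P,Q)$ of degree at most $\delta$ such that:
\begin{equation}\label{multi}
U_i:=P-a_iQ\equiv0 \pmod{(u-a_i)^{m_i}},\qquad i=1,\dots,4.
\end{equation}
The first assertion below is Abe's inequality for four points. The end of the proof of the second is Thurston's contraction argument \cite{DH}.

\begin{lem}\label{thurston}
Assume that $2m_i<|m|$ for all $i$. Let $(P,Q)\ne0$ satisfy \eqref{multi}, with $2\delta<|m|$. Then $2\delta\ge|m|-2$.

If equality holds and $\delta\ge2$, then $(P,Q)$ does not extend to a solution of degree $\delta$ over $\C[\eps]$ for the points $a_1,a_2,a_3,a_4+\eps$.
\end{lem}

\begin{proof}
The Wronskian $w=P'Q-PQ'=U_i'Q-U_iQ'$ has degree at most $2\delta-2$, and is divisible by each $(u-a_i)^{m_i-1}$. If $w=0$, then $(P,Q)$ is a polynomial times a constant vector. This polynomial is divisible by at least three of the $(u-a_i)^{m_i}$, which gives $2\delta>|m|$. So $w\ne0$, and $2\delta-2\ge|m|-4$.

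Assume equality. Then $w$ is a constant multiple of $\prod(u-a_i)^{m_i-1}$. It follows that $Q(a_i)\neq0$ and that $\rho=P/Q$ is a rational map of degree $\delta$. It fixes $a_i$ with local degree $m_i$, and has no critical points outside the $a_i$.

Suppose that $(P+\eps\dot P,Q+\eps\dot Q)$ is an extension, and set:
\[
G=\dot PQ-P\dot Q=(\dot P-a_i\dot Q)Q-U_i\dot Q.
\]
For $i\le3$ we get $G\equiv0$ modulo $(u-a_i)^{m_i}$. Modulo $(u-a_4)^{m_4}$ we have $\dot P-a_4\dot Q\equiv Q-U_4'$, so $G\equiv Q^2-w$. Put $\Delta=\prod(u-a_i)$. Since $\deg G\le2\delta$ and $\deg(w\Delta)=2\delta+2$, the residue theorem for $G\,du/(w\Delta)$ gives:
\begin{equation}\label{residue}
\Res_{a_4}\frac{du}{\rho'\Delta}=\frac1{\Delta'(a_4)} .
\end{equation}

Consider the quadratic differential $\varphi=du^2/\Delta$. Its push-forward $\rho_*\varphi$ is integrable, and is holomorphic away from the $a_i$. So it has at most simple poles there, and $\rho_*\varphi=\kappa\varphi$ for some $\kappa\in\C$. Equivalently, the trace of the form $du/(\rho'\Delta)$ is $\kappa\,du/\Delta$. The poles of $du/(\rho'\Delta)=Q^2du/(w\Delta)$ are the fixed points $a_i$. Hence \eqref{residue} says that $\kappa=1$.

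We thus have equality in $\int|\rho_*\varphi|\le\int|\varphi|$. This forces the $\delta$ local summands of $\rho_*\varphi$ to be positive multiples of $\varphi$ almost everywhere. The rational function $\varphi/\rho^*\varphi$ is then real, hence constant. But $\delta\geq 2$, so some $m_i\ge2$. At that point $\varphi$ has a pole, while $\rho^*\varphi$ has order $m_i-2\ge0$. This is a contradiction.
\end{proof}

\subsection{Jumps along a line}

\begin{lem}\label{tangent}
Let $\mathcal E$ be a rank $2$ bundle on $\p^2\times\operatorname{Spec}\C[\eps]$, with closed fibre $\mathcal E_0$. Let $s$ be a section of $\mathcal E_0$ which has no zero on a line $H$. Then $s_{|H}$ extends to a section of $\mathcal E$ over $H\times\operatorname{Spec}\C[\eps]$.
\end{lem}

\begin{proof}
The obstruction to extending $s_{|H}$ is the restriction to $H$ of the obstruction $o\in\HH^1(\p^2,\mathcal E_0)$ to extending $s$. Wedging with $s$ gives a map $\mathcal E_0\to\det\mathcal E_0$. On $H$ this map is surjective with kernel $\sO_H$, so it is injective on $\HH^1(H,\mathcal E_{0|H})$. But $s\wedge o$ lies in $\HH^1(\p^2,\det\mathcal E_0)=0$. Hence $o_{|H}=0$.
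\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
Let $H=H_e$ be the given line. If it has at most three points, Lemma \ref{restriction} applies, so let it have four. Freeness is open \cite{Yuz}. Suppose that a non-free realization $Z_0$ is a limit of free ones $Z_j$, with exponents $(1,d_1,d_2)$.

Send $H$ to infinity, and write the other lines as $y-a_ix=c_z$, where $a_1,a_2,a_3$ are fixed and $a_4=\lambda$. By Lemma \ref{restriction}, freeness depends only on $\lambda$. So $\lambda_j\ne\lambda_0$ and $\lambda_j\to\lambda_0$.

The concurrences prescribed by the lattice are linear equations in $c=(c_z)$, with coefficients in $\C[\lambda]$. Their polynomial solutions span a vector subbundle over the $\lambda$-line. Outside a finite set of values of $\lambda$, this subbundle contains all solutions. It therefore contains $Z_j$ for large $j$, hence also $Z_0$. A section through $Z_0$ gives a family parametrized by $\lambda$ itself, with constant lattice near $\lambda_0$.

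Let $e_1\le e_2$ be the exponents of the multirestriction of $Z_0$. By \eqref{yoshinaga}, we have $e_1e_2<d_1d_2$, while $e_1+e_2=d_1+d_2=|m|$. If $2m_i\ge|m|$ for some $i$, the exponents are $|m|-m_i$ and $m_i$ for every $\lambda$, which is impossible. So Lemma \ref{thurston} gives $e_2-e_1\le2$, and therefore:
\[
d_1=d_2=d,\qquad (e_1,e_2)=(d-1,d+1).
\]
Moreover $d\ge3$, because four simple points always have exponents $(1,3)$.

Let $\sT$ be the sheaf of relative derivations which are tangent to the lines of the family and annihilate $f_e$. It is a rank $2$ bundle, and its formation commutes with passing to fibres. Indeed, near a multiple point we can choose linear coordinates $x_0,x_1,x_2$, depending on $\lambda$, in which the lines through that point have equation $x_1g(x_1,x_2)=0$. The tangent derivations then have the basis $\partial_0$, $x_1\partial_1+x_2\partial_2$, $g\partial_2$, both in the family and in each fibre, and $\sT$ is a direct summand.

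The fibre $\sT_0$ restricts on $H$ to the sheaf of the multirestriction \cite{Y05}, namely $\sO_H(1-d)\oplus\sO_H(-1-d)$. In particular $\HH^0(\sT_0(j))=0$ for $j\le d-2$. The bundle $\sT_0(d)$ is a limit of trivial bundles, so it has $c_1=c_2=0$. By Riemann--Roch and Serre duality it has a non-zero section. This section vanishes along a curve, since otherwise it would vanish nowhere and $\sT_0(d)$ would be trivial. So $\sT_0(d-1)$ has a section $s$ with finitely many zeros.

The non-zero section $s_{|H}$ of $\sO_H\oplus\sO_H(-2)$ vanishes nowhere. By Lemma \ref{tangent}, it extends over $\lambda=\lambda_0+\eps$. Now a local section $\theta$ of $\sT$ annihilates $f_e$, so $\theta(y-a_ix)$ is divisible by the equations of all $m_i$ lines of slope $a_i$. Restricting to $H$, we see that our extension is a solution of \eqref{multi} over $\C[\eps]$, with $\delta=d-1\ge2$. This contradicts Lemma \ref{thurston}.
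\end{proof}

\subsection{Examples}

\begin{eg}
For $t\ne0,1$, take the forms $x_i$ and $x_i-x_j$, with $0\le i,j\le n$ and $i\neq j$, together with $x_0-tx_j$ for $1\le j\le n$. This arrangement is supersolvable, with exponents $(1,3,4,\dots,n+2)$. Its lattice does not depend on $t$, and is realized over $\F_3$ by $t=-1$. So free ternary arrangements with moduli exist in every dimension. All $4$-secants contain the point given by $x_0$, and the projection from this point is a braid arrangement, in agreement with Lemma \ref{concurrent} and Proposition \ref{binary}.
\end{eg}

\begin{eg}
The nine points of the affine plane over $\F_3$ form an arrangement of width $4$ which is not free. The complex arrangement $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ has the same lattice, and is free with exponents $(1,4,4)$. This is Ziegler's example \cite{Z90}. It shows that Theorem \ref{main} fails if $Z$ and $Z'$ are allowed to have different characteristics.
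\end{eg}

\begin{eg}\label{five}
For general $t$, consider the nine lines:
\[
xyz\,(x-y)(x-ty)(y-z)(y-tz)(x-z)(x-tz)=0.
\]
They form a round free arrangement with exponents $(1,4,4)$, and $t$ is a modulus. Each line carries four or five points. So the width is $5$, and no restriction to a line is binary. Thus Proposition \ref{binary} does not extend to width $5$.
\end{eg}

\end{document}
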